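\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}
\newtheorem{te}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{A Simple Proof of the Relation Between Girth and Expansion in LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Chilappagari, Nguyen, Vasic and Marcellin states that in a $\gamma$-left regular Tanner graph with $\gamma\geq4$ and girth $2g'$, sets of variable nodes smaller than the Moore bound $n_0(\gamma/2,g')$ expand by a factor of $3\gamma/4$. A short, self-contained proof of this theorem is given. The Moore bound for irregular graphs is not assumed, and the random walk argument behind it is not used. Instead, walks are counted from one node, chosen at the largest entry of an eigenvector, by an induction whose step is the two-term Cauchy--Schwarz inequality. The same count serves odd and even $g'$, and also gives the expansion bound for generalized LDPC codes.
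\end{abstract}

\begin{center}\textbf{\small Index Terms}\end{center}
{\small Low-density parity-check codes, girth, expansion, Moore bound, bit flipping algorithms}

\section{Introduction}\label{section1}
The number of errors that an iterative decoder is certain to correct in a low-density parity-check (LDPC) code \cite{gallager} depends on the structure of the Tanner graph \cite{tanner}. Sipser and Spielman \cite{spielman} showed that bit flipping succeeds when small sets of variable nodes expand by more than three quarters of the column weight. Expansion is hard to verify, whereas girth is easy to compute. Chilappagari \textit{et al.} \cite{cnvm} connected the two by proving that column weight $\gamma\geq4$ and girth $2g'$ force this expansion for all sets of fewer than $n_0(\gamma/2,g')$ variable nodes, where $n_0$ is the Moore bound.

The proof in \cite{cnvm} passes from the Tanner graph to an ordinary graph and then quotes the theorem of Alon, Hoory and Linial \cite{ahl}, by which a graph of average degree $d\geq2$ and girth $g$ has at least $n_0(d,g)$ nodes. The difficulty lies in the quoted theorem. Its proof prunes the graph to minimum degree two, sets up a stationary non-backtracking random walk, applies the weighted arithmetic-geometric mean inequality over all walks, and finishes with a convexity estimate for the degrees. Babu and Radhakrishnan \cite{babu} recast this argument in terms of entropy, with one random process for odd girth and another for even girth. These are the simplest proofs of the exact bound known to us.

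Spectral methods have given approximate forms of the bound. Hsieh, Kothari and Mohanty \cite[Appendix A]{hkm} used the generating function of non-backtracking walks to bound the girth by about $2\log_{d-1}n$ for a graph of order $n$. Hsieh \textit{et al.} \cite{hmmp} replaced $d-1$ by the spectral radius of the non-backtracking matrix. Hoory \cite{hoory} used the Perron vector of that matrix to count walks up to constant factors. These estimates do not give the exact value $n_0(d,g)$, which the theorem of \cite{cnvm} requires.

In this paper, we prove that theorem in full without any of the four steps of \cite{ahl} listed above. Our approach has two parts: (a) we find one node from which there are at least as many short non-backtracking walks as in a regular graph of the same average degree, and (b) we observe that these walks end in different nodes when $g'$ is odd, and in different edges when $g'$ is even. Thus the textbook count for regular graphs works for irregular graphs once the root is chosen correctly. The only outside tool is Rayleigh's principle.

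Several ingredients are borrowed. The passage to an ordinary graph is from \cite{cnvm}. The matrix we use is, up to sign and shift, the Bethe Hessian \cite{saade}, and it is tested against the all-one vector in \cite{hkm}. The conversion of an eigenvector into weights on directed edges is the one underlying the Ihara--Bass formula \cite{bass}, and starting from the largest entry of an eigenvector is a common device in spectral graph theory. To our knowledge, Lemma \ref{walks} and the inductive inequality (\ref{claim}) that proves it are new.

Section \ref{section2} fixes the notation. Section \ref{section3} contains the proof of the main theorem. Section \ref{section4} treats generalized LDPC (GLDPC) codes, and Section \ref{section5} closes with some remarks.

\section{Preliminaries}\label{section2}
This section collects the notation and the standard facts that we need.

\subsection{Graph Theory Notation}
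Graphs are finite, and are simple unless stated otherwise. We write $u\sim v$ when $u$ and $v$ are adjacent. A walk $u_0u_1\ldots u_\ell$ has length $\ell$, and is \textit{non-backtracking} if $u_{i-1}\neq u_{i+1}$ for $0<i<\ell$. In a tree, such a walk is a path. Given its first node, it is therefore determined by its last node, and also by its last edge.

For real $d\geq2$ and an integer $r\geq1$, put
\[
q=d-1,\qquad s_r=1+q+\cdots+q^{r-1}.
\]
The \textit{Moore bound} \cite[p.~180]{biggs} is the function
\[
n_0(d,2r+1)=1+ds_r,\qquad n_0(d,2r)=2s_r.
\]
It is nondecreasing in $d$, and satisfies $n_0(2,g)=g$ and $n_0(d,2)=2$.

\textit{Rayleigh's principle} \cite[Section 4.2]{horn} states that, for a real symmetric matrix $M$, the maximum of $x^TMx/x^Tx$ over $x\neq0$ is the largest eigenvalue of $M$, and every maximizer is an eigenvector for that eigenvalue.

\subsection{Expansion and Error Correction Capability}
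A Tanner graph is a bipartite graph on variable nodes and check nodes. It is $\gamma$-\textit{left regular} if each variable node has $\gamma$ neighbors. For a set $S$ of variable nodes, $N(S)$ denotes the set of checks adjacent to $S$. In each round, the parallel bit flipping algorithm flips those variables for which a strict majority of the adjacent checks are unsatisfied.

The next result is used only for Corollary \ref{flip}, and plays no part in the proof of the main theorem. We state it for left regular graphs, as noted in \cite[Section II]{cnvm}.

\begin{te}\cite[Theorem 11]{spielman}\label{ss}
Let $\epsilon>0$ and let $K$ be a positive integer. Suppose that in a $\gamma$-left regular Tanner graph, $|N(S)|>(3/4+\epsilon)\gamma|S|$ whenever $1\leq|S|\leq K$. Then the parallel bit flipping algorithm corrects every pattern of fewer than $(1+4\epsilon)K/2$ errors.
\end{te}

\section{Column Weight, Girth and Expansion}\label{section3}
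We first define the two objects used in the proof, and then prove the theorem.

\subsection{Definitions}
\begin{defn}
Let $S$ be a nonempty set of variable nodes in a Tanner graph $G$. For each $c\in N(S)$, fix a neighbor $v_c\in S$. The \textit{contracted graph} $H_S$ has node set $S$, and has one edge $(v,v_c)$ for each edge $(v,c)$ of $G$ with $v\in S\setminus\{v_c\}$.
\end{defn}

\textit{Notes:}
\begin{enumerate}
\item $H_S$ is the inverse edge-vertex incidence graph of \cite{cnvm}, except that we keep parallel edges.
\item $H_S$ has no loops. Two parallel edges count as a cycle of length two.
\end{enumerate}

\begin{defn}
For adjacent nodes $u,v$ of a graph and $r\geq1$, the \textit{branch size} $T_r(u,v)$ is the number of non-backtracking walks of length at most $r$ whose first step is from $u$ to $v$.
\end{defn}

Sorting these walks by their second step, if any, gives
\begin{equation}\label{rec}
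T_1(u,v)=1,\qquad T_{r+1}(u,v)=1+\sum_{w\sim v,\;w\neq u}T_r(v,w).
\end{equation}

\subsection{The Main Theorem}
\begin{te}\cite[Theorem 3]{cnvm}\label{main}
Let $G$ be a $\gamma$-left regular Tanner graph with $\gamma\geq4$ and girth $2g'$. Then every set $S$ of $k$ variable nodes with $1\leq k<n_0(\gamma/2,g')$ satisfies $|N(S)|>3\gamma k/4$.
\end{te}

\begin{IEEEproof}
We show, for any column weight $\gamma$, any real $\delta\geq2$ and any set $S$ of $k\geq1$ variable nodes, that
\begin{equation}\label{goal}
|N(S)|\leq(\gamma-\delta/2)k\quad\Rightarrow\quad k\geq n_0(\delta,g').
\end{equation}
The theorem is the case $\delta=\gamma/2$. We need two lemmas.

\begin{lema}\label{contract}
$H_S$ has $\gamma k-|N(S)|$ edges and no cycle of length less than $g'$.
\end{lema}
\begin{IEEEproof}
Of the $\gamma k$ edges of $G$ incident on $S$, exactly one is discarded at each check in $N(S)$. Given a cycle of length $\ell$ in $H_S$, replace each of its edges $(v,v_c)$ by the corresponding path $v,c,v_c$. The result is a closed walk of length $2\ell$ in $G$ that uses each such edge $(v,c)$ exactly once. It therefore contains a cycle, and so $2\ell\geq2g'$.
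\end{IEEEproof}

\begin{lema}\label{walks}
A graph of average degree $d>2$ has a node $o$ such that, for every $r\geq1$, at least $ds_r$ non-backtracking walks with lengths in $\{1,\ldots,r\}$ start at $o$.
\end{lema}
\begin{IEEEproof}
Let $A$ be the adjacency matrix and $D$ the diagonal matrix of degrees, and recall that $q=d-1>1$. Let $y$ maximize the Rayleigh quotient of $M=qA-D$. The all-one vector has quotient $qd-d=q^2-1$, so $My=\lambda y$ with $\lambda\geq q^2-1$. The off-diagonal entries of $M$ are nonnegative, so taking absolute values of the entries of $y$ does not lower the quotient. After scaling, we may thus assume that $0\leq y_v\leq1$ for all $v$, and that $y_o=1$ for some node $o$.

For $u\sim v$, put $z_{uv}=qy_v-y_u$. Row $v$ of $My=\lambda y$ gives
\begin{equation}\label{node}
\sum_{w\sim v}z_{vw}\geq(q^2-1)y_v.
\end{equation}
Subtracting $z_{vu}=qy_u-y_v$ from both sides, we get
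\begin{equation}\label{edge}
\sum_{w\sim v,\;w\neq u}z_{vw}\geq qz_{uv}.
\end{equation}

We claim that for all $u\sim v$ and $r\geq1$,
\begin{equation}\label{claim}
T_r(u,v)\geq\frac{s_r^2\,z_{uv}}{q^r-y_u}.
\end{equation}
The denominator is positive because $y_u\leq1<q$. For $r=1$, the claim says $qy_v-y_u\leq q-y_u$, which is true. Assume it for $r$, and consider $r+1$. If $z_{uv}\leq0$, there is nothing to prove. Otherwise, (\ref{rec}), the induction hypothesis and (\ref{edge}) give
\begin{align*}
T_{r+1}(u,v)&\geq1+\frac{s_r^2\,qz_{uv}}{q^r-y_v}
=z_{uv}\left(\frac{1}{qy_v-y_u}+\frac{(qs_r)^2}{q^{r+1}-qy_v}\right)\\
&\geq z_{uv}\,\frac{(1+qs_r)^2}{q^{r+1}-y_u}.
\end{align*}
The last step is the Cauchy--Schwarz inequality $1/a+x^2/b\geq(1+x)^2/(a+b)$ for $a,b>0$. Since $1+qs_r=s_{r+1}$, the claim follows.

Now sum (\ref{claim}) over the edges leaving $o$. By (\ref{node}) and $y_o=1$,
\[
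\sum_{v\sim o}T_r(o,v)\geq s_r^2\,\frac{q^2-1}{q^r-1}=(q+1)s_r=ds_r.
\]
\end{IEEEproof}

To prove (\ref{goal}), suppose that $|N(S)|\leq(\gamma-\delta/2)k$. By Lemma \ref{contract}, $H_S$ has average degree $d\geq\delta\geq2$, and it suffices to show that $k\geq n_0(d,g')$. Having at least $k$ edges, $H_S$ contains a cycle, so $k\geq g'$. This settles the cases $d=2$ and $g'=2$. In all other cases, $d>2$ and $H_S$ is simple. Take $r=\lfloor g'/2\rfloor$ and consider the walks from $o$ given by Lemma \ref{walks}.

Let $g'=2r+1$. Any two of the walks together use at most $2r$ edges, so their union is a tree. Hence the walks end in distinct nodes, none of which is $o$. Counting nodes,
\[
k\geq1+ds_r=n_0(d,g').
\]

Let $g'=2r$. Two walks with the same last edge together use at most $2r-1$ edges, so their union is a tree and they coincide. Counting edges, we have $dk/2\geq ds_r$, that is,
\[
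k\geq2s_r=n_0(d,g').
\]
\end{IEEEproof}

\textit{Remark:} In a $d$-regular graph, we can take $y_v=1$ for all $v$. Then (\ref{edge}) says that a walk can be continued in $d-1$ ways, and (\ref{claim}) is the equality $T_r(u,v)=s_r$. In an irregular graph, (\ref{edge}) says that the continuations still carry $d-1$ times the weight of the current step, however many of them there are.

\begin{cor}\cite[Corollary 1]{cnvm}\label{flip}
For an LDPC code with column weight $\gamma\geq4$ and girth $2g'$, parallel bit flipping corrects all patterns of fewer than $n_0(\gamma/2,g')/2$ errors.
\end{cor}
\begin{IEEEproof}
Let $K$ be the largest integer less than $n_0(\gamma/2,g')$. Theorem \ref{main} gives a strict inequality for each of finitely many sets, so the hypothesis of Theorem \ref{ss} holds for some $\epsilon>0$. An integer less than $n_0(\gamma/2,g')/2$ is at most $K/2$, and hence less than $(1+4\epsilon)K/2$.
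\end{IEEEproof}

\section{Generalized LDPC Codes}\label{section4}
In a GLDPC code \cite{tanner}, the neighbors of each check must form a codeword of a sub-code. When the sub-code corrects $t$ errors, the expansion threshold in the analysis of \cite{cnvm} is $\gamma(t+2)/(2(t+1))$. The corresponding girth bound needs no further argument.

\begin{te}\cite[Theorem 8]{cnvm}
Let $G$ be a $\gamma$-left regular Tanner graph of girth $2g'$, and let $t$ be a positive integer with $\gamma t/(t+1)\geq2$. Then every set $S$ of $k$ variable nodes with $1\leq k<n_0(\gamma t/(t+1),g')$ satisfies
\[
|N(S)|>\frac{t+2}{2(t+1)}\,\gamma k.
\]
\end{te}
\begin{IEEEproof}
Take $\delta=\gamma t/(t+1)$ in (\ref{goal}).
\end{IEEEproof}

\section{Concluding Remarks}\label{section5}
We obtained the expansion theorems of \cite{cnvm}, with the same constants, from one eigenvector and one induction. The last part of the proof of Theorem \ref{main} uses only the average degree and the girth of $H_S$, so it also reproves the exact bound of \cite{ahl}.

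The averaging arguments of \cite{ahl,babu} produce a good starting point that may depend on the radius. Lemma \ref{walks} gives a single node that works for all radii, and identifies it by an eigenvector computation. It also needs no assumption on minimum degree or connectivity. This suits contracted graphs, which may well have leaves and several components.

\end{document}
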